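\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Reduced discriminants modulo $p$]{A simpler proof of K\"onig's theorem on reduced discriminants modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending work of Krumm and Pollack (\cite{KP}), K\"onig (\cite{Koe}) deduced from the abc-conjecture that the reduced discriminants of the specializations of a regular Galois extension of $\qq(T)$ meet every non-zero class modulo every large prime. We give a more elementary proof of his full theorem, including its counting statement and its unconditional part on the zero class. The proof takes place inside one arithmetic progression. It uses neither the Hasse--Weil bound, nor Beckmann's theorem, nor D\`ebes' count of specializations.
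\end{abstract}
\maketitle

\section{Introduction}
\subsection{Reduced discriminants in residue classes}
Let $G$ be a non-trivial finite group. A $G$-extension is a Galois extension with group $G$. The \textit{reduced discriminant} $\delta(L)$ of a number field $L$ is the product of the primes which ramify in $L$. The heuristics behind Malle's conjecture (\cite{Malle}) suggest that the reduced discriminants of the $G$-extensions of $\qq$ are subject to very few congruence restrictions.

One restriction does exist. For a conjugacy class $C$ of elements of order $e$ in $G$, let $K(C)$ be the subfield of $\qq(\zeta_e)$ fixed by the automorphisms $\zeta_e\mapsto\zeta_e^j$ with $C^j=C$. Write $\mathcal{P}(G)$ for the set of primes splitting completely in $K(C)$ for some $C\ne\{1\}$. A prime not dividing $|G|$ can ramify in a $G$-extension only if it belongs to $\mathcal{P}(G)$. K\"onig conjectured that, modulo large primes, there is no other restriction.

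\begin{conjecture}[{\cite[Conjecture 1.3]{Koe}}]
\label{conj}
For all but finitely many primes $p$, the reduced discriminants of the $G$-extensions of $\qq$ meet every non-zero class modulo $p$, and also the zero class if $p\in\mathcal{P}(G)$.
\end{conjecture}

His main evidence is a theorem on specializations of extensions of $\qq(T)$. Its case $G=C_2$ goes back to Krumm and Pollack (\cite[Theorem 2]{KP}).

\subsection{Outline of the paper}
Our purpose is to simplify the proof of that theorem. Section \ref{sec:main} states it and compares our argument with earlier work. In Section \ref{sec:prelim}, we derive a formula for the reduced discriminant from three identities in a Dedekind ring, and solve a congruence by linear algebra. The theorem then follows in three short steps in Section \ref{sec:proof}. Section \ref{sec:strong} contains two complements, which are not needed for the proof.

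\section{Main result}
\label{sec:main}
An extension $E/\qq(T)$ is \textit{$\qq$-regular} if $\qq$ is algebraically closed in $E$. If it is Galois, its \textit{specialization} $E_t$ at $t\in\mathbb{P}^1(\qq)$ is the residue field of any place of $E$ above $T=t$.

\begin{theorem}[{\cite[Theorem 2.1]{Koe}}]
\label{thm:main}
Let $E/\qq(T)$ be a $\qq$-regular $G$-extension with $d$ branch points in $\mathbb{P}^1(\overline{\qq})$, and put $\alpha=1/(d|G|)$. There is $N_0\in\nn$ with the following property. Let $p\ge N_0$ be a prime and $k$ an integer, and suppose that one of the following holds:
\begin{itemize}
\item[i)] $k\not\equiv0$ mod $p$, and the abc-conjecture is true.
\item[ii)] $k\equiv0$ mod $p$, the prime $p$ lies in $\mathcal{P}(G)$, and for every conjugacy class $C$ of $G$, some branch point is $K(C)$-rational.
\end{itemize}
Then for all sufficiently large $B$, the specializations of $E/\qq(T)$ include at least $B^\alpha$ distinct fields $L$ with
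\[
\Gal(L/\qq)\cong G,\qquad \delta(L)\equiv k \bmod p,\qquad |\disc L|\le B.
\]
\end{theorem}

We prove this in Section \ref{sec:proof}. As in \cite{Koe}, it has an immediate consequence.

\begin{corollary}
If some $\qq$-regular $G$-extension of $\qq(T)$ satisfies the branch point condition in ii), then the abc-conjecture implies Conjecture \ref{conj} for $G$.
\end{corollary}

\begin{remark}
\begin{itemize}
\item[a)] We keep the strategy of \cite{KP} and \cite{Koe}, which is to look for squarefree values of the branch polynomial under congruence conditions. As there, the abc-conjecture enters through Granville's theorem. The savings over \cite{Koe} are the following.
\begin{itemize}
\item[--] Beckmann's theorem (\cite{Beckmann}) gives way to the three identities of Lemma \ref{lem:ram}.
\item[--] The separate treatments of fixed divisors and of bad primes become one condition: the denominator of $t$ is divisible by a fixed integer.
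\item[--] The Hasse--Weil bound, together with the irreducibility and genus statements needed to apply it, gives way to the dimension count of Lemma \ref{lem:power}.
\item[--] No general theorem on the number of distinct specializations, such as \cite[Theorem 1.1]{Debes}, is invoked. In case i), our fields are distinct because their reduced discriminants are.
\end{itemize}
\item[b)] The techniques have earlier sources. Specializing identities to control ramification is the method of Chevalley and Weil (\cite{CW}). The statement of Lemma \ref{lem:ram} is known; see \cite{Beckmann} and \cite[\S7]{Bilu}. Lemma \ref{lem:power} is a weak consequence of Weil's bound, and our proof is a stripped-down form of Stepanov's method (\cite{Stepanov}, \cite[Ch.~I]{Schmidt}). K\"onig notes in \cite[\S4]{Koe} that fixed divisors cause no trouble when the branch points are algebraic integers. Squarefree values are used to tell fields apart in special families in \cite{KP} and \cite{Ray}. The count in case ii) is an argument of Dvornicich and Zannier (\cite{DZ}; see also \cite[\S3]{BL}), which we reproduce in full.
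\end{itemize}
\end{remark}

\section{Preliminaries on specializations and polynomial values}
\label{sec:prelim}
Throughout, $q$ denotes a prime number. Beyond basic facts on number fields and function fields, we use three results. In each, $V\to\infty$.
\begin{itemize}
\item[(G)] \textit{Granville's theorem} (\cite[Theorem 1]{Granville}). Assume the abc-conjecture. Let $g\in\zz[X]$ be non-constant and separable, and suppose that no prime divides all its values on $\zz$. Then $g(n)$ is squarefree for $\gg V$ integers $n\in[1,V]$.
\item[(H)] \textit{Hilbert's irreducibility theorem}, in D\"orge's elementary form (\cite{Doerge}, \cite[Ch.~9, \S2]{Lang}). If $Q\in\qq(X)[Y]$ is irreducible, then there is $\eta>0$ such that $Q(n,Y)$ is defined and irreducible over $\qq$ for all but $O(V^{1-\eta})$ integers $n\in[1,V]$.
\item[(L)] \textit{Landau's prime ideal theorem} (\cite{Landau}), needed only in case ii). The number of primes $q\le V$ splitting completely in a Galois number field $K$ is asymptotic to $V/([K:\qq]\log V)$.
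\end{itemize}

\subsection{Ramified primes}
Fix $E/\qq(T)$ as in Theorem \ref{thm:main}. The Riemann--Hurwitz formula gives $d\ge2$. A fractional linear change of $T$ over $\qq$ alters neither the set of specializations nor the fields of definition of the branch points. We use this to normalize $T$.

Put $U=1/T$, and choose a primitive element of $E/\qq(U)$ whose minimal polynomial $P(U,Y)$, monic in $Y$, lies in $\zz[U,Y]$. Whenever $P(1/t,Y)$ is separable, $t$ is not a branch point and $E_t$ is the splitting field of $P(1/t,Y)$. After translating $U$ by an integer, we have
\[
D:=\disc P(0,Y)\ne0,
\]
so $T=\infty$ is not a branch point. Passing from $P(U,Y)$ to $P(\lambda U,Y)$, with $\lambda\in\nn$, preserves $D$ and multiplies the $T$-coordinates of the branch points by $\lambda$. We may therefore assume that these are algebraic integers. They are then the roots of a monic separable polynomial $f\in\zz[T]$ of degree $d$. Set $F(x,y)=y^df(x/y)$.

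\begin{lemma}
\label{lem:ram}
There is $N\in\nn$ such that the following hold for all $q\nmid N$ and all $t\in\qq$ with $v_q(t)\ge0$.
\begin{itemize}
\item[a)] If $v_q(f(t))=1$, then $q$ ramifies in $E_t$.
\item[b)] If $q$ ramifies in $E_t$, then $v_q(f(t))>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\oo$ be the integral closure of $\qq[T]$ in $E$. Since $E/\qq(T)$ is Galois, a maximal ideal of $\oo$ is ramified over $\qq[T]$ exactly when it contains $f$. The product $\mathfrak{r}=(z_1,\dots,z_r)$ of these ideals thus satisfies $\mathfrak{r}^{|G|}\subseteq f\oo\subseteq\mathfrak{r}^2$. Next, let $1\ne\sigma\in G$. A maximal ideal containing $\sigma w-w$ for all $w\in\oo$ has $\sigma$ in its inertia group, and hence contains $f$. So $f$ lies in the radical of the ideal generated by these differences. We obtain finitely many identities in $\oo$, with some exponent $\nu\ge1$:
\begin{equation}
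\label{eq:id}
z_i^{|G|}=f\,x_i,\qquad f=\sum_{i,j}y_{ij}z_iz_j,\qquad
f^{\nu}=\sum_i u_{\sigma,i}\,(\sigma w_{\sigma,i}-w_{\sigma,i})\quad(\sigma\ne1).
\end{equation}
Choose $N$ such that all elements occurring here are integral over $\zz[1/N][T]$.

Now reduce \eqref{eq:id} modulo a prime $\mathfrak{P}$ of $\oo$ above $T-t$, and let $\fq$ be a prime of $E_t=\oo/\mathfrak{P}$ above $q$. By the choice of $N$, all the reduced elements are $\fq$-integral.

If $v_q(f(t))=1$, the first identity shows that the reduction of each $z_i$ has positive valuation at $\fq$. The second then gives $v_\fq(f(t))\ge2$, so $q$ ramifies. This proves a).

If $q$ ramifies, take a non-trivial element of the inertia group at $\fq$. It is induced by some $\sigma\ne1$ in the decomposition group of $\mathfrak{P}$. The third identity, for this $\sigma$, gives $v_\fq(f(t))>0$. This proves b).
\end{proof}

Put
\[
c=\delta(E_\infty),\qquad M=d!\,N\,|D|^3.
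\]
As $E_\infty$ is the splitting field of $P(0,Y)$, the integer $c$ divides $D$, and hence $M$.

\begin{prop}
\label{prop:formula}
Let $x,y$ be coprime integers with $y>0$ and $M\mid y$. Then $\delta(E_{x/y})$ divides the non-zero integer $cF(x,y)$, and every prime $q$ with $v_q(F(x,y))=1$ divides $\delta(E_{x/y})$. If $F(x,y)$ is squarefree, then
\[
\delta(E_{x/y})=c\,|F(x,y)|.
\]
\end{prop}
\begin{proof}
Since $F(x,y)\equiv x^d$ mod $y$, the integer $F(x,y)$ is coprime to $y>1$, and in particular non-zero.

If $q\mid y$, then $y/x\in qD^2\zz_q$. By Hensel's lemma, $P(y/x,Y)$ is separable and has the same splitting field over $\qq_q$ as $P(0,Y)$.\footnote{Call the polynomials $P_1$ and $P_0$, and let $|\cdot|$ be the $q$-adic absolute value. They are congruent modulo $qD^2$, so both discriminants have absolute value $|D|$. Each root $\theta$ of $P_0$ satisfies $|P_1(\theta)|<|D|^2$ and $|P_1'(\theta)|=|P_0'(\theta)|\ge|D|$. Thus $P_1$ has a root in $\qq_q(\theta)$ at distance less than $|D|$ from $\theta$. The roots of $P_0$ are at least $|D|$ apart, so this accounts for all roots of $P_1$. The same argument applies with $P_0$ and $P_1$ exchanged.}
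So $q$ ramifies in $E_{x/y}$ if and only if $q\mid c$.

If $q\nmid y$, then Lemma \ref{lem:ram} applies to $t=x/y$, and $v_q(f(t))=v_q(F(x,y))$. The two cases together give all the assertions.
\end{proof}

\subsection{Power values modulo $p$}
Because $F$ is homogeneous, we only need to prescribe a value of $f$ modulo $p$ up to a $d$-th power. No estimate for the number of solutions is required.

\begin{lemma}
\label{lem:power}
Let $p>4d^7$ be prime, and let $h\in\ff_p[X]$ be separable of degree $d$. Then $h(x)$ is a non-zero $d$-th power in $\ff_p$ for some $x\in\ff_p$.
\end{lemma}
\begin{proof}
Write $p-1=ms$ with $m=\gcd(d,p-1)$, so that the non-zero $d$-th powers are the solutions of $y^s=1$. Put $H=h^s$ and $\Omega=\{x\in\ff_p:h(x)\ne0\}$. If the lemma fails, then $H^m=1$ and $H\ne1$ at every point of $\Omega$, whence
\begin{equation}
\label{eq:rel}
1+H+\dots+H^{m-1}=0\quad\text{on }\Omega.
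\end{equation}
We use this relation to construct a polynomial with too many zeros.

Let $\theta\in\overline{\ff}_p$ be a root of $h$, and put $Z=X-\theta$ and $\ell=d^2+1$. Consider the polynomials
\[
R=\sum_{0\le i<m}\ \sum_{0\le j<\ell-d}r_{ij}\,H^iZ^{jp},\qquad r_{ij}\in\overline{\ff}_p[X],\quad\deg r_{ij}<s.
\]
They satisfy $\deg R<dms+(\ell-d-1)p<(\ell-1)p$. They form a space of dimension $(\ell-d)ms$, because the generators $Z^eH^iZ^{jp}$, with $0\le e<s$, vanish at $\theta$ to the pairwise distinct orders $e+is+jp$.

The operator $\partial=h\,\frac{\mathrm{d}}{\mathrm{d}X}$ sends $rH^iZ^{jp}$ to $(hr'+ish'r)H^iZ^{jp}$, raising the degree of the coefficient $r$ by at most $d-1$. On $\Omega$, we may replace $Z^p$ by $X-\theta^p$, and eliminate $H^{m-1}$ by \eqref{eq:rel}. So each of the $\ell$ functions $R,\partial R,\dots,\partial^{\ell-1}R$ on $\Omega$ lies in the span of the functions $X^eH^i$ with $0\le e<s+\ell d$ and $0\le i<m-1$. Asking all of them to vanish on $\Omega$ therefore imposes at most $\ell(m-1)(s+\ell d)$ linear conditions on $R$. Now
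\[
(\ell-d)ms-\ell(m-1)(s+\ell d)=(\ell-dm)s-\ell^2d(m-1)>0,
\]
since $\ell-dm\ge1$ and $s\ge4d^6\ge\ell^2d^2$. Hence some $R\ne0$ satisfies these conditions.

If $R$ had order $e<\ell$ at a point $x\in\Omega$, then $(\partial^eR)(x)$ would be non-zero, because $e<p$ and $h(x)\ne0$. So $R$ vanishes to order at least $\ell$ throughout $\Omega$. This gives $\deg R\ge\ell(p-d)>(\ell-1)p$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}
Take $N_0$ larger than $M$, $4d^7$ and $|\disc f|$, and fix $p\ge N_0$ and $k$ as in the theorem. Implied constants may depend on $E$, $p$ and $k$. We will twice use the following fact, which is clear from $h(n+q)\equiv h(n)+qh'(n)$ mod $q^2$.
\begin{itemize}
\item[$(*)$] If $n$ is a simple root modulo $q$ of $h\in\zz[X]$, then $v_q(h(n))=1$ or $v_q(h(n+q))=1$.
\end{itemize}

\medskip
\noindent\textit{First step: Choosing a progression}\\
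We claim that there are integers $a$ and $b>0$ with $M\mid b$, $p\nmid b$, $a\equiv1$ mod $b$, and
\[
cF(a,b)\equiv k\bmod p\quad\text{in case i)},\qquad\qquad v_p(F(a,b))=1\quad\text{in case ii)}.
\]

In case i), Lemma \ref{lem:power} yields $\tau\in\ff_p$ and $\beta\in\ff_p^\times$ with $ck^{-1}f(\tau)=\beta^{-d}$, that is, $cF(\tau\beta,\beta)=k$. Take for $b$ a positive multiple of $M$ with $b\equiv\beta$ mod $p$, and take $a\equiv\tau\beta$ mod $p$.

In case ii), $p$ splits completely in some $K(C)$, and this field contains a root of $f$. So $f$ has a root modulo $p$, which is simple because $p\nmid\disc f$. Take $b=M$, and obtain $a$ by applying $(*)$ to $F(X,b)$.

In both cases only the class of $a$ modulo $p^2$ matters, so we can also arrange $a\equiv1$ mod $b$. This proves the claim. For $n\ge1$, set
\[
t_n=\frac ab+p^2n,\qquad L_n=E_{t_n},\qquad g(n)=F(a+bp^2n,\,b)=b^df(t_n).
\]
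The polynomial $g\in\zz[X]$ is separable of degree $d$, with leading coefficient $(bp^2)^d$. We have $g(n)\equiv1$ mod $b$ and $g(n)\equiv F(a,b)$ mod $p^2$. Proposition \ref{prop:formula} applies to every pair $(a+bp^2n,b)$.

\medskip
\noindent\textit{Second step: Producing distinct fields}\\
We show that the $L_n$ with $n\le V$ include $\gg V/\log V$ distinct fields with $\delta(L_n)\equiv k$ mod $p$.

In case i), all values of $g$ are coprime to $bp$. A prime $q\nmid bp$ exceeds $d$, since $d!\mid b$, and $g$ has at most $d$ roots modulo $q$. So no prime divides all values of $g$. By (G), there are $\gg V$ integers $n\le V$ with $g(n)$ squarefree. Omit the finitely many $n$ outside the range where $g$ is positive and increasing. For the others, Proposition \ref{prop:formula} gives
\[
\delta(L_n)=c\,g(n)\equiv k\bmod p.
\]
These integers are pairwise distinct, and hence so are the fields.

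In case ii), $v_p(g(n))=1$ for all $n$, so $p$ divides every $\delta(L_n)$. By (L), there are $\gg V/\log V$ primes $q\in(V/4,V/2]$ which split completely in the splitting field of $f$. For large $V$, the polynomial $g$ has a simple root modulo each such $q$. By $(*)$ and Proposition \ref{prop:formula}, $q$ then ramifies in some $L_n$ with $1\le n\le2q\le V$. On the other hand, $\delta(L_n)\le c|g(n)|\ll V^d$ for $n\le V$. So for large $V$, at most $d$ of these primes ramify in any one of the fields, and there must be $\gg V/\log V$ fields.

\medskip
\noindent\textit{Last step: Galois groups and discriminant bounds}\\
Apply (H) to the irreducible polynomial $P((a/b+p^2X)^{-1},Y)\in\qq(X)[Y]$. For all but $O(V^{1-\eta})$ integers $n\le V$, the field $L_n$ has degree $|G|$, and hence Galois group $G$. So $\gg V/\log V$ of the fields from the second step are $G$-extensions.

Consider such a field $L_n$, and a prime $q$ with ramification index $e>1$ in it. Dedekind's bound for the different (\cite[Thm.~III.2.6]{Neukirch}) gives
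\[
v_q(\disc L_n)\le\frac{|G|}{e}\bigl(e-1+e\,v_q(e)\bigr)\le|G|-1+|G|\,v_q(|G|).
\]
Therefore $|\disc L_n|\le|G|^{|G|}\delta(L_n)^{|G|-1}\ll V^{d(|G|-1)}$. Taking for $V$ a small constant multiple of $B^{1/(d(|G|-1))}$, we obtain
\[
\gg B^{1/(d(|G|-1))}/\log B
\]
fields with all the required properties. This exceeds $B^\alpha$ for large $B$. \qed

\section{Complements to Theorem \ref{thm:main}}
\label{sec:strong}
The extension to composite moduli in \cite[Theorem 5.1]{Koe} follows in the same way. Let $A\in\nn$ have only prime factors $p\ge N_0$, and let $k$ be coprime to $A$. Such a prime $p$ does not divide $d$, so every integer congruent to $1$ modulo $p$ is a $d$-th power modulo each $p^e$. Rescaling the pair $(a,b)$ from the first step thus solves $cF(a,b)\equiv k$ modulo $p^e$. By the Chinese remainder theorem, we can solve it modulo $A$, with $b>0$ coprime to $A$, $M\mid b$ and $a\equiv1$ mod $b$. The rest of case i) is unchanged, with $t_n=a/b+An$.

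Secondly, at the price of a few more lines, even Hilbert's theorem can be removed from case i): squarefreeness already forces the full Galois group. Thus, of the three quoted results, that case needs only (G). The argument is in the spirit of Runge's method (\cite{Runge}).

\begin{prop}
In the notation of Section \ref{sec:proof}, there are only finitely many $n\ge1$ such that $g(n)$ is squarefree and $\Gal(L_n/\qq)\not\cong G$.
\end{prop}
\begin{proof}
Fix a proper subgroup $\Gamma<G$. Consider those $n$ with $g(n)$ squarefree for which $\Gamma$ is the decomposition group of a prime above $T-t_n$. For each of them, $E^\Gamma$ has a place of degree one above $t_n$. Write $\bar z\in\qq$ for the value of a function $z$ at this place. Note that $v_q(f(t_n))\le1$ for every $q$.

By regularity and Riemann--Hurwitz, some prime $\mathfrak{Q}=(z_1,\dots,z_r)$ of $\oo^\Gamma$ is ramified over $\qq[T]$. Hence $f=\sum y_{ij}z_iz_j$ with $y_{ij}\in\oo^\Gamma$. By Riemann--Roch, there is a non-constant $w\in E^\Gamma$ whose only pole is $\mathfrak{Q}$, of order $\mu$, say. Then $f^\mu w$ and all $z_i^\mu w$ lie in $\oo^\Gamma$.

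For $q$ outside a finite set independent of $n$, the rational numbers $\bar y_{ij}$, $\bar z_i$ and $\bar z_i^{\,\mu}\bar w$ are $q$-integral. As $v_q(f(t_n))\le1$, some $\bar z_i$ is a $q$-adic unit, so $\bar w$ is $q$-integral. For each remaining $q$, we have $v_q(t_n)\ge-v_q(b)$. Since $f^\mu w$ is integral over $\qq[T]$, it follows that $v_q(f(t_n)^\mu\bar w)$ is bounded below independently of $n$, and hence so is $v_q(\bar w)$. The numbers $\bar w$ therefore have a common denominator.

They are also bounded as $n\to\infty$, because $w$ has no pole above $T=\infty$. So they form a finite set. Since $w$ takes each value at only finitely many places, only finitely many $n$ occur.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Beckmann} S.\ Beckmann, \textit{On extensions of number fields obtained by specializing branched coverings}. J.\ Reine Angew.\ Math.\ 419 (1991), 27--53.
\bibitem{Bilu} Yu.\ Bilu, \textit{Counting number fields in fibers} (with an appendix by J.\ Gillibert). \texttt{arXiv:1606.02341}.
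\bibitem{BL} Yu.\ Bilu, F.\ Luca, \textit{Diversity in parametric families of number fields}. \texttt{arXiv:1607.00904}.
\bibitem{CW} C.\ Chevalley, A.\ Weil, \textit{Un th\'eor\`eme d'arithm\'etique sur les courbes alg\'ebriques}. C.\ R.\ Acad.\ Sci.\ Paris 195 (1932), 570--572.
\bibitem{Debes} P.\ D\`ebes, \textit{On the Malle conjecture and the self-twisted cover}. Israel J.\ Math.\ 218 (2017), 101--131.
\bibitem{Doerge} K.\ D\"orge, \textit{Einfacher Beweis des Hilbertschen Irreduzibilit\"atssatzes}. Math.\ Ann.\ 96 (1927), 176--182.
\bibitem{DZ} R.\ Dvornicich, U.\ Zannier, \textit{Fields containing values of algebraic functions}. Ann.\ Scuola Norm.\ Sup.\ Pisa Cl.\ Sci.\ (4) 21 (1994), 421--443.
\bibitem{Granville} A.\ Granville, \textit{ABC allows us to count squarefrees}. Internat.\ Math.\ Res.\ Notices 1998, no.\ 19, 991--1009.
\bibitem{Koe} J.\ K\"onig, \textit{On the mod-$p$ distribution of discriminants of $G$-extensions}. \texttt{arXiv:1902.05666}.
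\bibitem{KP} D.\ Krumm, P.\ Pollack, \textit{Twists of hyperelliptic curves by integers in progressions modulo $p$}. \texttt{arXiv:1807.00972}.
\bibitem{Landau} E.\ Landau, \textit{Neuer Beweis des Primzahlsatzes und Beweis des Primidealsatzes}. Math.\ Ann.\ 56 (1903), 645--670.
\bibitem{Lang} S.\ Lang, \textit{Fundamentals of Diophantine geometry}. Springer, New York, 1983.
\bibitem{Malle} G.\ Malle, \textit{On the distribution of Galois groups}. J.\ Number Theory 92 (2002), 315--329.
\bibitem{Neukirch} J.\ Neukirch, \textit{Algebraic number theory}. Springer, Berlin, 1999.
\bibitem{Ray} A.\ Ray, \textit{Counting number fields with symplectic Galois group}. \texttt{arXiv:2609.23093}.
\bibitem{Runge} C.\ Runge, \textit{\"Uber ganzzahlige L\"osungen von Gleichungen zwischen zwei Ver\"anderlichen}. J.\ Reine Angew.\ Math.\ 100 (1887), 425--435.
\bibitem{Schmidt} W.M.\ Schmidt, \textit{Equations over finite fields. An elementary approach}. Lecture Notes in Math.\ 536, Springer, Berlin, 1976.
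\bibitem{Stepanov} S.A.\ Stepanov, \textit{On the number of points of a hyperelliptic curve over a finite prime field} (Russian). Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ 33 (1969), 1171--1181.
\end{thebibliography}
\end{document}
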